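\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Mc}{\operatorname{Mc}}
\newcommand{\St}{\operatorname{st}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mk}[1]{{#1}^{(\mathrm{t})}}

\title[Property A for automorphisms of graphs of groups]{Property A for automorphism groups of graphs of groups and relatively hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
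Let a countable group with property A split as a finite graph of groups with amenable edge groups, none of which is conjugate to a proper subgroup of itself. We show that the outer automorphisms acting by conjugation on each vertex group form a group with property A. Bestvina, Guirardel and Horbez proved this for free products. It follows that their theorem on automorphisms of relatively hyperbolic groups holds in the presence of torsion, as they expected, for arbitrary peripheral subgroups with property A. We also obtain results for accessible groups, for generalized Baumslag--Solitar groups, and for graph products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Yu's property A \cite{Yu} is a weak form of amenability which guarantees a coarse embedding into Hilbert space. For a countable group it is equivalent to the existence of an amenable action on a compact space \cite{HR}, and to exactness of the reduced $C^*$-algebra \cite{Oz1}. Such groups are called boundary amenable, or \emph{exact}, and they satisfy the Novikov conjecture \cite{Hi}. Linear groups are exact \cite{GHW}, as are mapping class groups \cite{Ha,Ki}. Exactness also passes from stabilizers to the whole group for actions on trees \cite{Dy,Tu}, and from peripheral subgroups to a relatively hyperbolic group \cite{Oz2}.

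The corresponding questions for automorphism groups were taken up by Bestvina, Guirardel and Horbez \cite{BGH}. For a free product of exact groups and a free group, they proved that the outer automorphisms acting by conjugation on each factor form an exact group. They deduced that $\Out(G)$ is exact when $G$ is a right-angled Artin group, a torsion-free hyperbolic group, or a torsion-free toral relatively hyperbolic group. Fioravanti has since treated virtually special groups \cite{Fi}. In the introduction to \cite{BGH} the authors write that they expect the hypothesis of torsion-freeness to be unnecessary, and they note that virtually torsion-free hyperbolic groups can be handled by passing to a subgroup of finite index. That method is not available in general. An amalgam of two infinite simple groups over a finite subgroup has no proper subgroup of finite index. By \cite{OAI} and \cite{KaW}, even a hyperbolic group need not be virtually torsion-free.

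In this paper we extend the theorem on free products to splittings with nontrivial edge groups. For a family $\mH$ of subgroups of $G$, let $\Out(G;\mH)$ be the group of outer automorphisms preserving the conjugacy class of each $H\in\mH$. Let $\Out(G;\mk\mH)$ be the subgroup of those which agree on each $H\in\mH$ with a conjugation by an element of $G$. Our main result is Theorem \ref{thm:main}.

\begin{thm*}
Let $G$ be the fundamental group of a finite graph of countable exact groups, and let $\mathcal V$ be the family of vertex groups. Suppose that each edge group $E$ satisfies the following.
\begin{enumerate}
\item $E$ is not conjugate in $G$ to a proper subgroup of itself.
\item $N_G(E)/E$ is exact.
\end{enumerate}
Then $\Out(G;\mk{\mathcal V})$ is exact.
\end{thm*}

The second condition holds whenever $E$ is amenable, and both hold when $E$ is finite. The vertex groups need not be finitely generated, residually finite, or of finite asymptotic dimension. With the JSJ theory of Guirardel and Levitt \cite{GL2}, the theorem removes the restriction on torsion from \cite[Corollaries 5.4 and 5.5]{BGH}.

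\begin{thm*}
Let $G$ be hyperbolic relative to a finite family $\mP$ of finitely generated exact subgroups. Then $\Out(G;\mk\mP)$ is exact. If moreover $\Out(P)$ is exact for each $P\in\mP$, then $\Out(G;\mP)$ is exact.
\end{thm*}

The following consequence contains the statement expected in \cite{BGH}.

\begin{cor*}
If $G$ is hyperbolic relative to finitely many virtually polycyclic subgroups, then $\Out(G)$ and $\Aut(G)$ are exact. All their subgroups satisfy the Novikov conjecture.
\end{cor*}

For accessible groups, and so for all finitely presented groups, the problem is reduced to the one-ended case.

\begin{cor*}
Let $G$ be a finitely generated accessible group, and let $G_1,\dots,G_k$ be the one-ended vertex groups of its Stallings--Dunwoody decomposition. If each $G_i$ and each $\Out(G_i)$ is exact, then $\Out(G)$ is exact.
\end{cor*}

The main theorem also applies to groups having no splitting over a finite subgroup.

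\begin{cor*}
Let $G$ be a generalized Baumslag--Solitar group containing no subgroup $BS(1,n)$ with $|n|\geq2$. Then $\Out(G)$ is exact.
\end{cor*}

A similar argument gives a result for graph products with arbitrary exact vertex groups.

\begin{thm*}
Let $G$ be the graph product of a finite family $\mathcal V$ of countable exact groups. Then $\Out(G;\mk{\mathcal V})$ is exact.
\end{thm*}

All the analysis needed for these results is contained in the theorem of \cite{BGH} on free products. What we add is an algebraic reduction to that theorem, in which every quotient that has to be exact is taken by an amenable subgroup. This restriction matters because exactness does not pass to arbitrary quotients. We do not know whether condition (1) can be dropped. In particular, generalized Baumslag--Solitar groups which contain some $BS(1,n)$ with $|n|\ge 2$ are not covered.

Several ingredients have precedents. The fixed subtrees of edge groups used in section 4 are the cylinders of Guirardel and Levitt \cite{GL1}. Splittings over finite groups were analyzed through such subtrees and their stabilizers in \cite{Ca,GL2}, where the goals are finite presentability and infiniteness of $\Out(G)$. The marked automorphisms of section 3 are a variant of the descriptions of automorphisms of graphs of groups in \cite{BJ,Le1}. Restricting automorphisms to stars, as in section 7, is the method of Charney and Vogtmann \cite{CV} for right-angled Artin groups.

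The paper is arranged as follows. Section 2 collects the known results on exactness that we use. In section 3 we introduce the group of marked automorphisms of a tree. In section 4 we treat trees in which no edge stabilizer properly contains another. In section 5 we prove the main theorem by induction and apply it to generalized Baumslag--Solitar groups. Section 6 deals with accessible and relatively hyperbolic groups, and section 7 with graph products.

\section{Exact groups and relative automorphisms}

All groups are countable and discrete. We write $\iota_x$ for the conjugation $y\mapsto xyx^{-1}$, and $Z(H)$, $C_G(H)$, $N_G(H)$ for the center, centralizer and normalizer of $H$. A $G$-tree is a simplicial tree on which $G$ acts without inversions. It is \emph{cocompact} if there are finitely many orbits of edges. We do not assume minimality. The stabilizers of a vertex $v$ and an edge $e$ are $G_v$ and $G_e$.

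The following properties will be used without further mention.

\begin{prop}\label{prop:perm}
\leavevmode
\begin{enumerate}
\item Amenable groups and linear groups are exact.
\item Exactness passes to subgroups, to extensions, and to overgroups of finite index.
\item If $G$ is exact and $A$ is an amenable normal subgroup, then $G/A$ is exact.
\item If the vertex stabilizers of a cocompact $G$-tree are exact, then $G$ is exact.
\item A group which is hyperbolic relative to finitely many finitely generated exact subgroups is exact.
\end{enumerate}
\end{prop}

For (1) and (2) see \cite{GHW,KW} and \cite[Chapter 5]{BO}. For (3), $C^*_r(G/A)$ is a quotient of $C^*_r(G)$, and quotients of exact $C^*$-algebras are exact by a theorem of Kirchberg \cite[Chapter 9]{BO}. Statement (4) is in \cite{Dy,Tu}, and (5) is in \cite{Oz2}. By (2) and (3), if $G$ and $\Out(G)$ are exact then so is $\Aut(G)$.

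Suppose $H$ is equal to its normalizer in $G$. An element of $\Out(G;\{H\})$ has a representative preserving $H$, unique up to conjugation by $H$. Thus there is a restriction homomorphism
\[ \Out(G;\{H\})\to\Out(H), \]
and its kernel is $\Out(G;\mk{\{H\}})$. This applies to a vertex stabilizer which fixes no edge.

\begin{defn}
Let $T$ be a cocompact $G$-tree with family of vertex stabilizers $\mathcal V$. The \emph{McCool group} of $T$ is $\Mc(T)=\Out(G;\mk{\mathcal V})$.
\end{defn}

This group is countable, since $G$ is generated by finitely many vertex stabilizers and finitely many further elements.

\begin{thm}[{\cite[Theorem 1.5 and Section 5]{BGH}}]\label{thm:BGH}
\leavevmode
\begin{enumerate}
\item Let $G=G_1*\dots*G_k*F$, where $k\geq0$, each $G_i$ is countable and exact, and $F$ is free of finite rank. Then $\Out(G;\mk{\{G_1,\dots,G_k\}})$ is exact.
\item If $G$ is a virtually torsion-free hyperbolic group, then $\Out(G)$ is exact.
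\end{enumerate}
\end{thm}

By Bass--Serre theory, part (1) says that $\Mc(T)$ is exact when $G$ is exact and $T$ is a cocompact $G$-tree with trivial edge stabilizers.

\section{Marked automorphisms}

Let $T$ be a cocompact $G$-tree with vertex set $V$. It is convenient to record an automorphism together with the elements by which it conjugates the vertex stabilizers.

\begin{defn}
A \emph{marked automorphism} of $T$ is a pair $(\alpha,g)$, where $\alpha\in\Aut(G)$ and $g:V\to G$ is a function satisfying
\begin{equation}\label{eq:mark}
g(hv)=\alpha(h)\,g(v)\,h^{-1}\qquad(h\in G,\ v\in V).
\end{equation}
The set of marked automorphisms is denoted by $M(T)$.
\end{defn}

Taking $h\in G_v$ in \eqref{eq:mark} shows that $\alpha$ agrees with $\iota_{g(v)}$ on $G_v$. The set $M(T)$ is a countable group under the product
\[ (\alpha,g)(\beta,k)=\bigl(\alpha\beta,\ v\mapsto\alpha(k(v))\,g(v)\bigr). \]
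The identity is $(\id,1)$, and the inverse of $(\alpha,g)$ is $(\alpha^{-1},\,v\mapsto\alpha^{-1}(g(v))^{-1})$.

For $x\in G$ let $\underline x$ be the pair consisting of $\iota_x$ and the constant function $x$. Then
\[ \underline x\,(\alpha,g)=(\iota_x\alpha,\ xg),\qquad (\alpha,g)\,\underline x=\underline{\alpha(x)}\,(\alpha,g). \]
So these elements form a normal subgroup $\underline G$ isomorphic to $G$. By \eqref{eq:mark}, it consists of all the pairs $(\alpha,g)$ with $g$ constant. For a vertex $u$, the pairs with $g(u)=1$ form a subgroup $M_u$, and $M(T)=\underline G\rtimes M_u$. The projection onto $M_u$ is the homomorphism
\[ r_u(\alpha,g)=\bigl(\iota_{g(u)}^{-1}\alpha,\ g(u)^{-1}g\bigr). \]

\begin{lem}\label{lem:compare}
Let $T$ be a cocompact $G$-tree.
\begin{enumerate}
\item The map $M(T)\to\Mc(T)$ sending $(\alpha,g)$ to the class of $\alpha$ is surjective.
\item If $G$ and $\Mc(T)$ are exact, then $M(T)$ is exact.
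\item If $M(T)$ is exact and no vertex stabilizer fixes an edge, then $\Mc(T)$ is exact.
\end{enumerate}
\end{lem}
\begin{proof}
Let $v_1,\dots,v_m$ represent the orbits of vertices, and suppose $\alpha$ agrees with $\iota_{x_i}$ on $G_{v_i}$. Then $g(hv_i)=\alpha(h)x_ih^{-1}$ is well defined and satisfies \eqref{eq:mark}. This proves (1).

The kernel of the map in (1) is $\underline G\,D$, where $D$ is the normal subgroup of pairs $(\id,g)$. Sending $(\id,g)$ to $(g(v_i)^{-1})_i$ identifies $D$ with $\prod_iC_G(G_{v_i})$. If $G$ is exact then $\underline G$ and $D$ are exact. So is $\underline G\,D$, because $\underline G\cap D\cong Z(G)$ is abelian and $\underline G\,D/\underline G\cong D/(\underline G\cap D)$. This gives (2).

If $G_{v_i}$ fixes no edge, then $v_i$ is its only fixed vertex, so $C_G(G_{v_i})=Z(G_{v_i})$. In the situation of (3), $D$ is therefore abelian. Thus $\Mc(T)$ is the quotient of $M(T)/\underline G\cong M_u$ by an abelian subgroup. Since $M_u$ is a subgroup of $M(T)$, the result follows.
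\end{proof}

\begin{defn}
For $m=(\alpha,g)\in M(T)$ and an edge $e$ oriented from $u$ to $v$, set $c_e(m)=g(u)^{-1}g(v)$.
\end{defn}

Both $\iota_{g(u)}$ and $\iota_{g(v)}$ agree with $\alpha$ on $G_e$, so $c_e(m)$ centralizes $G_e$. By \eqref{eq:mark},
\begin{equation}\label{eq:equiv}
c_{he}(m)=h\,c_e(m)\,h^{-1}.
\end{equation}

\begin{lem}\label{lem:twist}
Let $K$ be a subgroup of $M(T)$ such that $c_e(m)\in G_e$ for all $m\in K$ and all edges $e$. Then $K/(K\cap\underline G)$ is abelian.
\end{lem}
\begin{proof}
Each $c_e(m)$ lies in $Z(G_e)$. Let $m=(\alpha,g)$ and $m'=(\beta,k)$ be in $K$, and let $e$ go from $u$ to $v$. As $c_e(m')\in G_u$, we have $\alpha(c_e(m'))=g(u)c_e(m')g(u)^{-1}$. Hence
\[ c_e(mm')=g(u)^{-1}\,\alpha\bigl(k(u)^{-1}k(v)\bigr)\,g(v)=c_e(m')\,c_e(m). \]
So $m\mapsto(c_e(m))_e$ is a homomorphism from $K$ to the abelian group $\prod_eZ(G_e)$. Since $T$ is connected, its kernel consists of the pairs with $g$ constant.
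\end{proof}

\section{Trees without nested edge stabilizers}

\begin{defn}
A $G$-tree is \emph{unnested} if $G_e\subset G_f$ implies $G_e=G_f$ for all edges $e$ and $f$.
\end{defn}

Let $T$ be a cocompact unnested $G$-tree and let $E$ be an edge stabilizer. Let $Y_E$ be the subtree fixed by $E$. Every edge of $Y_E$ has stabilizer exactly $E$. Therefore an element of $G$ taking one edge of $Y_E$ to another normalizes $E$. It follows that $Y_E$ is a cocompact tree for the group
\[ Q_E=N_G(E)/E, \]
with trivial edge stabilizers.

\begin{prop}\label{prop:marked}
Let $T$ be a cocompact unnested $G$-tree. Suppose that $G$ is exact and that $Q_E$ is exact for every edge stabilizer $E$. Then $M(T)$ is exact.
\end{prop}
\begin{proof}
Fix an edge stabilizer $E$ and a vertex $u$ of $Y_E$. Let $(\alpha,g)\in M_u$. Then $\alpha$ is the identity on $G_u$, and hence on $E$. So $\alpha$ preserves $N_G(E)$ and induces an automorphism $\bar\alpha$ of $Q_E$. For each vertex $v$ of $Y_E$, the conjugation $\iota_{g(v)}$ agrees with $\alpha$ on $E$. Thus $g(v)$ centralizes $E$ and has an image $\bar g(v)$ in $Q_E$. Reducing \eqref{eq:mark} modulo $E$ shows that $(\bar\alpha,\bar g)$ is a marked automorphism of the $Q_E$-tree $Y_E$. This defines a homomorphism $M_u\to M(Y_E)$. Composing with $r_u$, we obtain
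\[ \pi_E:M(T)\to M(Y_E). \]
The group $\Mc(Y_E)$ is exact by Theorem \ref{thm:BGH}. So $M(Y_E)$ is exact by Lemma \ref{lem:compare}(2).

Let $E_1,\dots,E_s$ represent the conjugacy classes of edge stabilizers, and let $K$ be the intersection of the kernels of the $\pi_{E_j}$. It remains to show that $K$ is exact. If $m=(\alpha,g)$ is in the kernel of $\pi_E$, then $g(u)^{-1}g(v)\in E$ for every vertex $v$ of $Y_E$. Consequently $c_e(m)\in E=G_e$ for every edge $e$ of $Y_E$. Each edge of $T$ has a translate in some $Y_{E_j}$. By \eqref{eq:equiv}, the group $K$ satisfies the hypothesis of Lemma \ref{lem:twist}. So $K$ is an extension of an abelian group by a subgroup of $G$, and is exact.
\end{proof}

To pass from $M(T)$ to $\Mc(T)$ we must deal with vertex stabilizers which fix an edge. Recall that $T$ is \emph{reduced} if the two endpoints of $e$ lie in the same orbit whenever $G_e$ is the full stabilizer of one of them. Suppose $e$ joins vertices $u$ and $v$ in different orbits, and $G_e=G_u$. Collapsing the orbit of $e$ produces a tree whose vertex stabilizers are those of $T$ at vertices outside the orbit of $u$. Since $G_u\subset G_v$, the McCool group does not change, and no new edge stabilizer is created. After finitely many such collapses a cocompact tree becomes reduced.

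\begin{lem}\label{lem:normal}
Let $E$ be a normal subgroup of $G$ such that $G/E$ is free of finite rank. Then $\Out(G;\mk{\{E\}})$ is exact.
\end{lem}
\begin{proof}
The group $\Out(G/E)$ is exact by Theorem \ref{thm:BGH}. We show that the kernel $L$ of $\Out(G;\mk{\{E\}})\to\Out(G/E)$ is metabelian.

Let $B$ be the group of automorphisms of $G$ which induce the identity on $G/E$ and agree on $E$ with a conjugation by an element of $G$. Then $B$ maps onto $L$. Let $R$ be the image of $G$ in $\Out(E)$, and consider the restriction map $B\to R$. For $\alpha\in B$ and $x\in G$ we have $\alpha\iota_x\alpha^{-1}=\iota_{\alpha(x)}$ and $\alpha(x)\in xE$. So the image of $B$ is central in $R$.

An element of the kernel of $B\to R$ differs by some $\iota_y$, $y\in E$, from an automorphism $\alpha$ which is the identity on both $E$ and $G/E$. For such $\alpha$ write $\alpha(x)=z_\alpha(x)x$ with $z_\alpha(x)\in E$. Since $\alpha$ fixes $xyx^{-1}$ for all $y\in E$, the element $z_\alpha(x)$ is central in $E$. For two such automorphisms, $\alpha\beta(x)=z_\beta(x)z_\alpha(x)x$, so they commute. Thus the kernel of $B\to R$ has abelian image in $L$.
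\end{proof}

\begin{prop}\label{prop:unnested}
Under the hypotheses of Proposition \ref{prop:marked}, the group $\Mc(T)$ is exact.
\end{prop}
\begin{proof}
We may assume $T$ is reduced. If no vertex stabilizer fixes an edge, apply Proposition \ref{prop:marked} and Lemma \ref{lem:compare}(3).

Otherwise $G_u=G_e$ for some vertex $u$ and some edge $e$ at $u$. Any edge $f$ at $u$ has $G_f\subset G_e$, so $G_f=G_u$ because $T$ is unnested. As $T$ is reduced, all neighbors of $u$ lie in the orbit of $u$. By connectedness $G$ is transitive on vertices, and every edge has the same stabilizer as its endpoints. So all stabilizers are equal to one normal subgroup $E$. The group $G/E$ acts freely and cocompactly on $T$, and Lemma \ref{lem:normal} applies.
\end{proof}

\section{Non-ascending trees}

\begin{defn}
A $G$-tree is \emph{non-ascending} if no edge stabilizer is conjugate in $G$ to a proper subgroup of itself. An edge $e$ is \emph{minimal} if $G_e$ does not properly contain any edge stabilizer.
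\end{defn}

Let $T$ be a cocompact non-ascending $G$-tree with at least one edge. A strictly decreasing chain of edge stabilizers involves each orbit of edges at most once, so minimal edges exist. Let $T_1$ be obtained from $T$ by collapsing all edges which are not minimal. Then $T_1$ is unnested. For a vertex $w$ of $T_1$, let $T_w\subset T$ be its preimage. It is a cocompact $G_w$-tree, with fewer orbits of edges than $T$.

The stabilizer of a non-minimal edge cannot be contained in the stabilizer of a minimal edge. So it fixes exactly one vertex of $T_1$. In particular, if $T_w$ is not a point then $G_w$ is its own normalizer.

\begin{lem}\label{lem:restrict}
Suppose $T_w$ is not a point. Then $\Mc(T)$ preserves the conjugacy class of $G_w$, and the restriction map $\Mc(T)\to\Out(G_w)$ takes values in $\Mc(T_w)$.
\end{lem}
\begin{proof}
Fix a vertex $u$ of $T_w$. By Lemma \ref{lem:compare}(1), each element of $\Mc(T)$ is represented by some $(\alpha,g)\in M_u$.

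Let $f$ be an edge of $T_w$ with endpoints $v$ and $v'$. Then
\[ \alpha(G_f)=G_{g(v)f}=G_{g(v')f}. \]
This is the stabilizer of a non-minimal edge, so it fixes only one vertex of $T_1$. It fixes both $g(v)w$ and $g(v')w$, and these are therefore equal. Since $T_w$ is connected and $g(u)=1$, we conclude that $g(v)\in G_w$ for every vertex $v$ of $T_w$.

For $h\in G_w$, equation \eqref{eq:mark} gives $\alpha(h)=g(hu)h\in G_w$. The inverse of $(\alpha,g)$ also lies in $M_u$, so $\alpha(G_w)=G_w$. On each vertex stabilizer $G_v$ of $T_w$, the automorphism $\alpha$ is conjugation by $g(v)\in G_w$.
\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be a cocompact non-ascending $G$-tree with exact vertex stabilizers. Suppose $N_G(G_e)/G_e$ is exact for every edge $e$. Then $\Mc(T)$ is exact.
\end{thm}
\begin{proof}
The group $G$ is exact by Proposition \ref{prop:perm}. We use induction on the number of orbits of edges. If $T$ is a point then $\Mc(T)$ is trivial.

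Otherwise form $T_1$ as above. Let $w_1,\dots,w_r$ represent the orbits of those vertices $w$ for which $T_w$ is not a point. Each $G_{w_i}$-tree $T_{w_i}$ satisfies the hypotheses of the theorem, since $N_{G_{w_i}}(G_f)/G_f$ is a subgroup of $N_G(G_f)/G_f$. So $\Mc(T_{w_i})$ is exact by induction. Lemma \ref{lem:restrict} gives a homomorphism
\[ \Mc(T)\to\prod_{i=1}^r\Mc(T_{w_i}). \]
An element of the kernel acts by conjugation on each $G_{w_i}$. It also acts by conjugation on $G_w$ when $T_w$ is a point, since $G_w$ is then a vertex stabilizer of $T$. So the kernel is contained in $\Mc(T_1)$, which is exact by Proposition \ref{prop:unnested}.
\end{proof}

\begin{cor}\label{cor:amenable}
Let $T$ be a cocompact $G$-tree with exact vertex stabilizers. If $T$ is non-ascending with amenable edge stabilizers, then $\Mc(T)$ is exact. In particular this holds if the edge stabilizers are finite.
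\end{cor}
\begin{proof}
The group $N_G(G_e)/G_e$ is the quotient of an exact group by an amenable normal subgroup.
\end{proof}

A \emph{generalized Baumslag--Solitar group} is a group $G$ admitting a cocompact $G$-tree in which all vertex and edge stabilizers are infinite cyclic.

\begin{cor}\label{cor:GBS}
Let $G$ be a generalized Baumslag--Solitar group containing no subgroup $BS(1,n)$ with $|n|\geq2$. Then $\Out(G)$ and $\Aut(G)$ are exact.
\end{cor}
\begin{proof}
If $G$ is $\Z$, $\Z^2$ or the Klein bottle group, then $\Out(G)$ is finite or $GL_2(\Z)$. Exclude these groups, and let $T$ be a reduced cocompact $G$-tree with infinite cyclic stabilizers. The set of elements fixing a vertex of $T$ is then invariant under $\Aut(G)$, see \cite[Section 2]{Le2}.

If $T$ were ascending, we would have $hah^{-1}=a^n$ with $a$ of infinite order and $|n|\geq2$. In every proper quotient of $BS(1,n)$ the image of $a$ has finite order, so $\langle a,h\rangle$ would be isomorphic to $BS(1,n)$. Thus $T$ is non-ascending.

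We claim that $G_v\subset G_w$ implies $G_v=G_w$. Let $e$ be the first edge of the segment from $v$ to $w$, and let $v'$ be its other endpoint. Then $G_e=G_v$, so $v'=hv$ for some $h\in G$ because $T$ is reduced. Now $G_e\subset G_{v'}=hG_eh^{-1}$, and equality holds because $T$ is non-ascending. So $G_{v'}=G_v$, and the claim follows by induction on the length of the segment.

The vertex stabilizers are therefore the maximal cyclic subgroups among those fixing a vertex. Hence $\Out(G)$ permutes the finitely many conjugacy classes of generators of vertex stabilizers. The kernel of this action is $\Mc(T)$, which is exact by Corollary \ref{cor:amenable}.
\end{proof}

\section{Accessible and relatively hyperbolic groups}

Let $G$ be finitely generated and let $\mP$ be a finite, possibly empty, family of infinite subgroups. A tree is \emph{relative to} $\mP$ if each $P\in\mP$ fixes a vertex. The group $G$ is \emph{one-ended relative to} $\mP$ if it has no nontrivial splitting over a finite group relative to $\mP$.

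We use the following facts from \cite[Section 2]{GL2}. Suppose that $G$ is finitely presented relative to $\mP$, or that $G$ is accessible and $\mP$ is empty. Then there is a reduced \emph{Stallings--Dunwoody tree} $T$ relative to $\mP$. It is cocompact, relative to $\mP$, and has finite edge stabilizers. Each infinite vertex stabilizer $G_v$ is one-ended relative to the family $\mP_v$ of conjugates of members of $\mP$ contained in $G_v$, taken up to conjugacy in $G_v$. All such reduced trees have the same vertex stabilizers. Let $G_1,\dots,G_k$ represent the conjugacy classes of the infinite ones.

\begin{prop}\label{prop:SD}
Suppose in addition that $G$ is exact. Then there is a subgroup $\Out^0(G;\mP)$ of finite index in $\Out(G;\mP)$, preserving the conjugacy class of each $G_i$, such that the restriction map
\[ \Out^0(G;\mP)\to\prod_{i=1}^k\Out(G_i) \]
has exact kernel.
\end{prop}
\begin{proof}
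The group $\Out(G;\mP)$ permutes the conjugacy classes of vertex stabilizers of $T$. There are finitely many of these, and a finite group has finitely many automorphisms. So a subgroup of finite index preserves each class and acts by conjugation on each finite vertex stabilizer. Each $G_i$ fixes no edge, so the restriction map is defined. Its kernel lies in $\Mc(T)$, which is exact by Corollary \ref{cor:amenable}.
\end{proof}

Taking $\mP$ empty gives the following.

\begin{cor}
Let $G$ be a finitely generated accessible group with one-ended vertex groups $G_1,\dots,G_k$. If each $G_i$ and each $\Out(G_i)$ is exact, then $\Out(G)$ and $\Aut(G)$ are exact.
\end{cor}

For one-ended relatively hyperbolic groups we need the structure theorem of Guirardel and Levitt, in which torsion is allowed. We state only the part that we use.

\begin{thm}[{\cite[Theorem 4.3]{GL2}}]\label{thm:GL}
Let $G$ be hyperbolic and one-ended relative to a finite family $\mP$ of infinite, finitely generated, proper subgroups. There is a subgroup $\Out^1(G;\mP)$ of finite index in $\Out(G;\mP)$ and an exact sequence
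\[ 1\to\mT\to\Out^1(G;\mP)\to\prod_{i=1}^pS_i\times\prod_{P\in\mP'}\Out(P) \]
with the following properties.
\begin{enumerate}
\item $\mP'\subset\mP$, and the map to $\Out(P)$ is restriction.
\item Each $S_i$ maps with finite kernel to $\Out(\pi_1\Sigma_i)$, where $\Sigma_i$ is a compact hyperbolic $2$-orbifold.
\item $\mT$ is the group of twists of the canonical JSJ decomposition of $G$ relative to $\mP$.
\end{enumerate}
\end{thm}

By Levitt's presentation of groups of twists \cite[Proposition 3.1]{Le1}, the group $\mT$ is the quotient of a finite direct product of subgroups of $G$ by a central subgroup. The factors are the centralizers of the edge groups in the adjacent vertex groups, and the relations come from the centers of the vertex and edge groups.

\begin{lem}\label{lem:oneended}
In the situation of Theorem \ref{thm:GL}, suppose each $P\in\mP$ is exact. Then $\Out(G;\mk\mP)$ is exact.
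\end{lem}
\begin{proof}
The group $G$ is exact, and hence so is $\mT$. Each $\pi_1\Sigma_i$ is hyperbolic and virtually torsion-free, so $S_i$ is exact by Theorem \ref{thm:BGH}(2). An infinite peripheral subgroup is its own normalizer. Therefore $\Out(G;\mk\mP)\cap\Out^1(G;\mP)$ maps trivially to each $\Out(P)$, and is an extension of a subgroup of $\prod_iS_i$ by a subgroup of $\mT$.
\end{proof}

\begin{thm}\label{thm:relhyp}
Let $G$ be hyperbolic relative to a finite family $\mP$ of finitely generated exact subgroups. Then $\Out(G;\mk\mP)$ is exact. If $\Out(P)$ is exact for each $P\in\mP$, then $\Out(G;\mP)$ is exact.
\end{thm}
\begin{proof}
Removing the finite members of $\mP$ preserves relative hyperbolicity and can only enlarge the two groups. So assume each $P\in\mP$ is infinite. The group $G$ is exact and finitely presented relative to $\mP$, so Proposition \ref{prop:SD} applies.

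Let $G_v$ be an infinite vertex stabilizer of $T$. It is hyperbolic relative to $\mP_v$ \cite[Section 3]{GL2}, and one-ended relative to $\mP_v$. Thus $\Out(G_v;\mk{\mP_v})$ is exact. Indeed it is trivial if $G_v\in\mP_v$, and otherwise Lemma \ref{lem:oneended} applies.

Let $\alpha$ represent an element of $\Out(G;\mk\mP)\cap\Out^0(G;\mP)$, chosen so that $\alpha(G_v)=G_v$. Let $P\in\mP_v$, and suppose $\alpha$ agrees with $\iota_x$ on $P$. The infinite group $xPx^{-1}$ fixes both $xv$ and $v$. As edge stabilizers are finite, $x\in G_v$. So the restriction of $\alpha$ lies in $\Out(G_v;\mk{\mP_v})$. By Proposition \ref{prop:SD}, the group $\Out(G;\mk\mP)$ is exact.

The last statement follows because $\Out(G;\mk\mP)$ is the kernel of the restriction map $\Out(G;\mP)\to\prod_{P\in\mP}\Out(P)$.
\end{proof}

\begin{cor}
Let $G$ be hyperbolic relative to finitely many virtually polycyclic subgroups. Then $\Out(G)$ and $\Aut(G)$ are exact, and all their subgroups satisfy the Novikov conjecture.
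\end{cor}
\begin{proof}
We may remove the virtually cyclic members of $\mP$ \cite[Corollary 1.14]{DS}. The remaining ones contain no nonabelian free group and are not virtually cyclic. Hence $\Out(G;\mP)$ has finite index in $\Out(G)$, see \cite[Section 1]{GL2}. Each $P\in\mP$ is amenable, and $\Out(P)$ is linear \cite{BG}. Now apply Theorem \ref{thm:relhyp} and \cite{Hi}.
\end{proof}

\section{Graph products}

Let $\Gamma$ be a finite simplicial graph with a nontrivial group $G_v$ attached to each vertex. The graph product $G=G_\Gamma$ is the quotient of the free product of the $G_v$ by the relations that $G_u$ and $G_v$ commute when $u$ and $v$ are adjacent. For an induced subgraph $\Lambda$, the group $G_\Lambda$ is a retract of $G$. Let $\St(v)$ be the subgraph induced by $v$ and its neighbors, and set $H_v=G_{\St(v)}$. By \cite[Proposition 3.13]{AM},
\[ N_G(G_v)=H_v\quad\text{and}\quad N_G(H_v)=H_v. \]
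Write $\Mc(\Gamma)=\Out(G;\mk{\mathcal V})$, where $\mathcal V$ is the family of the $G_v$.

\begin{lem}\label{lem:retract}
If $\alpha$ represents an element of $\Mc(\Gamma)$ and $\alpha(G_\Lambda)=G_\Lambda$, then the restriction of $\alpha$ to $G_\Lambda$ represents an element of $\Mc(\Lambda)$.
\end{lem}
\begin{proof}
Let $\rho:G\to G_\Lambda$ be the retraction. If $v\in\Lambda$ and $\alpha=\iota_x$ on $G_v$, then $\alpha=\rho\alpha=\iota_{\rho(x)}$ on $G_v$.
\end{proof}

\begin{thm}
If each $G_v$ is exact, then $\Mc(\Gamma)$ is exact.
\end{thm}
\begin{proof}
Each $G_\Lambda$ is built from the $G_v$ by direct products and amalgams, so it is exact. We use induction on the number of vertices. For one vertex $\Mc(\Gamma)$ is trivial. Otherwise there are three cases.

Suppose first that $\Gamma=\St(v)$ for some $v$, so that $G=G_v\times G_{\Gamma-v}$. A representative of an element of $\Mc(\Gamma)$ preserves both factors and is inner on $G_v$. Hence $\Mc(\Gamma)$ embeds in $\Mc(\Gamma-v)$.

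Suppose next that $\Gamma$ is disconnected. Then $G$ is the free product of the groups $G_\Lambda$, where $\Lambda$ runs over the components. Let $\alpha$ represent an element of $\Mc(\Gamma)$. Each $\alpha(G_v)$ fixes a unique vertex of the Bass--Serre tree, and for adjacent $u,v$ these vertices coincide because $\alpha(G_u)$ and $\alpha(G_v)$ commute. So $\alpha$ maps each $G_\Lambda$ into a conjugate of $G_\Lambda$. The same is true of $\alpha^{-1}$, and free factors are malnormal, so $\alpha(G_\Lambda)$ is conjugate to $G_\Lambda$. By Lemma \ref{lem:retract} we obtain a homomorphism $\Mc(\Gamma)\to\prod_\Lambda\Mc(\Lambda)$. The target is exact by induction, and the kernel is exact by Theorem \ref{thm:BGH}.

Finally suppose that $\Gamma$ is connected and no star is all of $\Gamma$. Since $H_v=N_G(G_v)$, the group $\Mc(\Gamma)$ preserves the conjugacy class of $H_v$. By Lemma \ref{lem:retract} there is a homomorphism
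\[ \Mc(\Gamma)\to\prod_v\Mc(\St(v)), \]
whose target is exact by induction. We show that its kernel $L$ is abelian.

Let $\widehat L$ be the set of pairs $(\alpha,g)$, where $\alpha\in\Aut(G)$ and $g$ assigns to each vertex $v$ of $\Gamma$ an element such that $\alpha=\iota_{g(v)}$ on $H_v$. With the product of section 3, it is a group mapping onto $L$. For adjacent $u,v$, the element $c_{uv}=g(u)^{-1}g(v)$ centralizes $H_u\cap H_v$. In particular it normalizes $G_u$ and $G_v$, so it lies in $H_u\cap H_v$, and hence in $Z(H_u\cap H_v)$. The computation in Lemma \ref{lem:twist} shows that $(\alpha,g)\mapsto(c_{uv})$ is a homomorphism from $\widehat L$ to an abelian group. Since $\Gamma$ is connected, $g$ is constant for each pair in the kernel, and then $\alpha$ is inner. So $L$ is a quotient of an abelian group.
\end{proof}

\end{document}
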